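\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}

\title[Convolution and $T_2$-Systems]{Convolution and the Number of $T_2$-Systems of the Finite Simple Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every sufficiently large finite simple group $G$ of Lie type has at least $|G|^{\delta}$ $T_2$-systems, where $\delta>0$ is an absolute constant. This determines the logarithm of their number up to a constant factor. In large rank the bound is already reached by systems with one and the same commutator class. The same bound follows for the number of components of the product replacement graph $\Gamma_2(G)$.
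\end{abstract}

\maketitle

\section{Introduction}

A generating $k$-tuple of a finite group $G$ is the same thing as an epimorphism from the free group $F_k$ onto $G$. Hence $\Aut(F_k)\times\Aut(G)$ acts on these tuples. The orbits are the \textit{$T_k$-systems} of $G$, which go back to B. H. Neumann and H. Neumann \cite{NN}. We write $\tau_k(G)$ for their number.

The same tuples are the vertices of the \textit{product replacement graph} $\Gamma_k(G)$, in which an edge multiplies one entry by another entry or by its inverse (see \cite{Pak}). These moves come from $\Aut(F_k)$, so the number $\varkappa_k(G)$ of components of the graph satisfies
\begin{equation}\label{kappa}
\tau_k(G)\leq\varkappa_k(G).
\end{equation}

Let $G$ be simple. Wiegold's conjecture predicts $\tau_k(G)=1$ for $k\geq3$. For $k=2$ there is an invariant, due to Higman (cf. \cite{Neu}): the set of $\Aut(G)$-conjugates of $[g_1,g_2]^{\pm1}$ depends only on the $T_2$-system of $(g_1,g_2)$. Garion and Shalev \cite[Theorem 1.8]{GS} used it to prove that $\tau_2(G)\to\infty$ as $|G|\to\infty$. For $G$ of Lie type of rank $l$ over $\FF_q$ they obtained
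\begin{equation}\label{GSbound}
\tau_2(G)\gg\frac{q^l}{l(\log q)^2}.
\end{equation}
Virchow \cite{Vir} showed that $\tau_2(A_n)$ is at least $\frac12+o(1)$ times the number of partitions of $n$.

These bounds count values of Higman's invariant, so they cannot exceed the number of conjugacy classes. In Lie type this number is $|G|^{O(1/l)}$, whereas the obvious upper bound is $\tau_2(G)\leq|G|^2/|\Aut(G)|\leq|G|$. Some very small $T_2$-systems are also known. Chen, Lubotzky and Tiep \cite{CLT} found that almost all groups $PSL_3(q)$ and $PSU_3(q)$ are characteristic quotients of $F_2$, and Hanany \cite{Han} found such quotients of unbounded rank as well as alternating ones.

We prove that, on a logarithmic scale, the obvious upper bound has the correct order.

\begin{thm}\label{main}
There is an absolute constant $\delta>0$ such that every sufficiently large finite simple group $G$ of Lie type satisfies
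\begin{equation*}
|G|^{\delta}\leq\tau_2(G)\leq|G|.
\end{equation*}
\end{thm}

\noindent
The new case is that of large rank. Here Higman's invariant turns out to be very far from complete.

\begin{thm}\label{classical}
There is an absolute constant $n_0$ with the following property. Let $G$ be a finite simple classical group of dimension $n\geq n_0$ in characteristic $p$. Then $G$ has at least $|G|^{1/20000}$ $T_2$-systems that all have the same Higman invariant, and each of which consists of at most $p^{170}$ orbits of $\Aut(G)$.
\end{thm}

\noindent
From (\ref{kappa}) we obtain

\begin{cor}
If $G$ is a sufficiently large finite simple group of Lie type, then $\Gamma_2(G)$ has at least $|G|^{\delta}$ connected components.
\end{cor}

We do not construct a new invariant. Instead we construct many generating pairs whose $T_2$-systems are small. Representations of $F_2$ are local systems on a punctured torus. A large family with small orbits can be pulled back from the sphere with three punctures, but its members are imprimitive. Convolution with one fixed local system keeps the orbits small, loses no information, and turns the image into a full classical group.

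The pull-back idea appears in work of Diaz, Donagi and Harbater \cite{DDH} and Asada \cite{As}. On the punctured sphere, Katz's middle convolution \cite{Ka} is known to commute with the braid action \cite{DR}, and it has been used to produce and classify finite braid orbits; see Lam, Landesman and Litt \cite{LLL}. For convolution on abelian varieties see \cite{KW}. Our irreducibility test is the usual criterion for minimal realizations in linear systems theory.

The method produces linear groups only. It does not decide the order of $\log\tau_2(A_n)$, and it says nothing about $k\geq3$.

\section{Proof of Theorems \ref{main} and \ref{classical}}

Throughout, $F=F_2$ is free on $a,b$, and
\begin{equation*}
c:=aba^{-1}b^{-1},\qquad D:=\langle a,c\rangle.
\end{equation*}
Modules have finite dimension. The group $\Aut(F)$ acts on isomorphism classes of $F$-modules by twisting, $V\mapsto V^{\varphi}$. All implied constants are absolute.

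Let $\Omega$ be one of the quasisimple groups $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$, $\Omega^{\pm}_n(q)$, or $\Omega_n(q)$ with $nq$ odd. Let $p$ be the characteristic. The natural module is defined over $\FF=\FF_{q^2}$ in the unitary case and over $\FF=\FF_q$ otherwise. Both theorems rest on the following result, which is proved in Sections 3 to 6.

\begin{thm}\label{key}
If $n$ is sufficiently large, independently of $q$, then there are at least $|\Omega|^{1/19000}$ pairwise non-isomorphic $F$-modules $V$ over $\FF$ such that\\
a) $F$ acts on $V$ as the group $\Omega$ in its natural representation,\\
b) the $\Aut(F)$-orbit of $V$ contains at most $p^{170}$ isomorphism classes.
\end{thm}

\begin{proof}[Proof of Theorem \ref{classical}]
Write $G=\Omega/Z(\Omega)$. Each module in Theorem \ref{key} defines an $\Aut(G)$-orbit of epimorphisms $F\to G$. By b), the $T_2$-system containing it consists of at most $p^{170}$ such orbits.

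An $\Aut(G)$-orbit splits into $|\Out(G)|$ classes under conjugation, and an epimorphism has $|Z(\Omega)|^2$ lifts to $\Omega$. So each orbit comes from at most $q^{O(1)}$ modules, and we have found $|\Omega|^{1/19000}q^{-O(1)}$ different $T_2$-systems. The group $G$ has at most $(6q)^n$ conjugacy classes \cite{LP}. Hence at least $|\Omega|^{1/19000}q^{-O(n)}$ of these systems have the same Higman invariant. This exceeds $|G|^{1/20000}$ for large $n$, since $|G|\geq q^{n^2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The groups not covered by Theorem \ref{classical} have bounded rank. For them $|G|\leq q^{O(1)}$, and (\ref{GSbound}) gives $\tau_2(G)\geq q^{1/2}$ once $q$ is large.
\end{proof}

\section{Convolution}

In this section $\FF$ may be any field. Let $E=\RR^2/\ZZ^2$ and $E^*=E\setminus\{0\}$. We identify $F$ with $\pi_1(E^*)$ so that $a$ and $bab^{-1}$ are the horizontal loops running from left to right just below and just above the puncture. Then $c$ encircles the puncture counterclockwise, and $D$ is the fundamental group of a punctured horizontal strip. We identify $F$-modules with local systems on $E^*$.

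\begin{defn}
Let $V_1,V_2$ be $F$-modules. For $y\in E^*$ let $M_y$ be the local system on $E\setminus\{0,y\}$ with fibre $(V_1)_t\otimes(V_2)_{y-t}$ at $t$. Its \emph{parabolic cohomology} is the space of classes in $H^1(E\setminus\{0,y\},M_y)$ that vanish on small circles about $0$ and $y$. As $y$ varies, these spaces form a local system on $E^*$, the \emph{convolution} $V_1*V_2$.
\end{defn}

\begin{lem}\label{equiv}
1) For $\varphi\in\Aut(F)$ we have $(V_1*V_2)^{\varphi}\cong V_1^{\varphi}*V_2^{\varphi}$.\\
2) Suppose that $V_2$ is defined over the prime field and has a non-degenerate invariant alternating form there, or that $V_2$ has such a form over $\FF$ and the form on $V_1$ below is bilinear. If $V_1$ has a non-degenerate invariant form that is symmetric, skew-symmetric or hermitian, then $V_1*V_2$ has one of the same kind.
\end{lem}

\begin{proof}
1) By a theorem of Nielsen \cite{Ni}, $\Out(F)=GL_2(\ZZ)$. So every outer automorphism is induced by a linear map of $E$. Such a map fixes $0$ and commutes with subtraction.

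2) This is Poincar\'e duality for parabolic cohomology (cf. \cite{DW}). The cup product does not depend on $y$. The symmetry changes sign once on tensoring with $V_2$, and once more on passing to $H^1$.
\end{proof}

For an $F$-module $V$ put $U:=(1-c)V$. For the modules $V_i$ we write $U_i$, and we denote the operators of $a,b,c$ by $a_i,b_i,c_i$. We let $a_1$ also stand for $a_1\otimes1$, and $a_2$ for $1\otimes a_2$, and so on.

\begin{lem}\label{matrices}
Suppose that $a_1$ and $a_2$ have no common eigenvalue. Then
\begin{equation*}
V_1*V_2=(U_1\otimes V_2)\oplus(V_1\otimes U_2),
\end{equation*}
where $D$ acts by
\begin{align*}
a(z_1,z_2)&=\bigl(a_2z_1,\ a_1z_2+(1-c_2)a_2z_1\bigr),\\
(1-c)(z_1,z_2)&=(v,\,-c_2v)\qquad\text{with }v=(1-c_2)z_1-(1-c_1)z_2.
\end{align*}
\end{lem}

\begin{proof}
Let $\Sigma=(\RR/\ZZ)\times[-\frac14,\frac14]$, and let $y$ vary in a thinner punctured strip. Along a horizontal circle the monodromy of $M_y$ is conjugate to $a_1a_2^{-1}$, which has no eigenvalue $1$. So $M_y$ has no cohomology on such a circle, or on the annulus complementary to $\Sigma$. By the Mayer--Vietoris sequence we may replace $E$ by $\Sigma$.

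Take $y$ just below $0$, and take a base point $t_0$ on the upper edge $\alpha$ of $\Sigma$. The group $\pi_1(\Sigma\setminus\{0,y\})$ is free on $\alpha,\gamma_1,\gamma_2$. Here $\gamma_1,\gamma_2$ are counterclockwise loops about $0$ and $y$, chosen so that $\beta=\gamma_1\alpha$ is the horizontal circle between these two points and $\gamma_2\beta$ is the lower edge. We can identify the fibre at $t_0$ with $V_1\otimes V_2$ so that $\beta,\gamma_1,\gamma_2$ act as $a_1a_2^{-1},c_1,c_2$. (Other choices of connecting paths only conjugate a pair $(a,c)$ by a power of $a$.)

Every cohomology class contains exactly one cocycle $z$ with $z(\alpha)=0$. It is determined by $z_i=z(\gamma_i)$, and it is parabolic if and only if $z_1\in U_1\otimes V_2$ and $z_2\in V_1\otimes U_2$.

Keeping $t=t_0$ fixed, we lift the loops $a,c$ of the point $y$ to loops $\tilde a,\tilde c$ in the space of pairs $(t,y)$. They act on the fibre as $a_2$ and $1$. They act on the free group by pushing the point $y$. Both commute with $\alpha$, and with $\gamma=\gamma_2\gamma_1$ we have
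\begin{equation*}
\tilde a^{-1}\gamma_1\tilde a=\gamma_1,\qquad \tilde a^{-1}\gamma_2\tilde a=\beta\gamma_2\beta^{-1},\qquad \tilde c^{-1}\gamma_i\tilde c=\gamma\gamma_i\gamma^{-1}.
\end{equation*}
The monodromy is given by $(az)(\phi)=\tilde a\,z(\tilde a^{-1}\phi\tilde a)$, and likewise for $c$. Now insert
\begin{equation*}
z(\psi\phi\psi^{-1})=(1-\psi\phi\psi^{-1})z(\psi)+\psi z(\phi),\qquad z(\beta)=z_1,\qquad z(\gamma)=z_2+c_2z_1.
\end{equation*}
This gives the stated formula for $a$, and $c(z_1,z_2)=(z_1-v,\,z_2+c_2v)$.
\end{proof}

For $V=V_1*V_2$ we identify $U$ with $U_1\otimes U_2$ by means of $v\mapsto(v,-c_2v)$.

\begin{defn}
The \emph{transfer function} of an $F$-module $V$ is the rational function
\begin{equation*}
S(x):=1-(1-c)(1-xa)^{-1}\big|_U=c|_U-\sum_{j\geq1}x^j(1-c)a^j\big|_U
\end{equation*}
with values in $\End(U)$. Its coefficients generate an algebra $\mathcal A\subset\End(U)$, which contains $1$.
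\end{defn}

We have $S(\infty)=1$. Moreover $\det S(x)=\det(c-xa)/\det(1-xa)=1$, because $\det c=1$ and $c^{-1}a$ is conjugate to $a$. So both $S(x)$ and $S(x)^{-1}$ are regular wherever $1-xa$ is invertible.

\begin{lem}\label{product}
In the situation of Lemma \ref{matrices} we have $S(x)=S_1(x)\otimes S_2(x)$. In particular, $c$ acts on $U$ as $c_1\otimes c_2$.
\end{lem}

\begin{proof}
Solving $(1-xa)(z_1,z_2)=(v,-c_2v)$ gives
\begin{equation}\label{resolvent}
z_1=(1-xa_2)^{-1}v,\qquad z_2=-(1-xa_1)^{-1}S_2(x)v.
\end{equation}
Hence $(1-c_2)z_1-(1-c_1)z_2=(1-S_2)v+(1-S_1)S_2v=(1-S_1S_2)v$.
\end{proof}

\begin{lem}\label{test}
Let $\FF$ be algebraically closed and $U\neq0$. Then $V$ is irreducible under $D$ if and only if\\
i) $V=\sum_{j\geq0}a^jU$,\\
ii) no eigenvector of $a$ is fixed by $c$,\\
iii) $\mathcal A=\End(U)$.
\end{lem}

\begin{proof}
Let $V$ be irreducible. The sum in i) is a submodule, and so is the line spanned by a vector violating ii). If $0\neq U'\subset U$ is invariant under $\mathcal A$, then $W=\sum a^jU'$ satisfies $(1-c)W\subset U'$. So $W$ is a submodule, and $U'=U$. Burnside's theorem gives iii).

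Conversely, let $W\neq0$ be a submodule. Then $(1-c)W$ is non-zero by ii), and it is invariant under $\mathcal A$. So it equals $U$, and $W=V$ by i).
\end{proof}

\begin{prop}\label{irred}
Suppose that $V_1,V_2$ are absolutely irreducible under $D$, that $a_1,a_2$ have no common eigenvalue, that $c_2\neq1$ is unipotent, and that $c_1$ has a simple eigenvalue $\xi\neq1$.\\
1) The module $V=V_1*V_2$ is absolutely irreducible under $D$.\\
2) If $\dim U_2\neq0$ in $\FF$, then $V$, $V_2$ and the characteristic polynomial of $a_1$ determine the $D$-module $V_1$ up to isomorphism.
\end{prop}

\begin{proof}
1) We extend scalars to $\overline{\FF}$ and check the conditions of Lemma \ref{test}. They hold for $V_1$ and $V_2$.

i) Let the linear form $(\lambda_1,\lambda_2)$ vanish on all $a^jU$. By (\ref{resolvent}), for all $v\in U$,
\begin{equation*}
\lambda_1\bigl((1-xa_2)^{-1}S_2(x)^{-1}v\bigr)=\lambda_2\bigl((1-xa_1)^{-1}v\bigr).
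\end{equation*}
The two sides have no common pole and vanish at infinity, so both are zero. Condition i) for $V_1$ and $V_2$ now gives $\lambda_2=0$ and $\lambda_1=0$.

ii) Let $(z_1,z_2)$ be fixed by $c$ and be an eigenvector of $a$ with eigenvalue $\theta$. If $z_1=0$, then $z_2$ contradicts ii) for $V_1$. Otherwise $\theta$ is an eigenvalue of $a_2$, and $z_2=(1-a_1/\theta)^{-1}(1-c_2)z_1$. Hence
\begin{equation*}
0=(1-c_2)z_1-(1-c_1)z_2=S_1(1/\theta)(1-c_2)z_1.
\end{equation*}
As $S_1(1/\theta)$ is invertible, $z_1$ contradicts ii) for $V_2$.

iii) Let $\pi\in\End(U_1)$ be the spectral projection of $c_1$ for $\xi$. It has rank one. Since $c_2$ is unipotent, $\pi\otimes1$ is a polynomial in $c|_U$ and lies in $\mathcal A$. We have
\begin{equation*}
(\pi\otimes1)S(x)(\pi\otimes1)=s(x)\,\pi\otimes S_2(x)
\end{equation*}
for a scalar power series $s(x)$ with $s(0)=\xi\neq0$. It follows that $\pi\otimes\End(U_2)\subset\mathcal A$.

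Let $\mathcal I$ be the space of all $X\in\End(U_1)$ with $X\otimes\End(U_2)\subset\mathcal A$. The identity $S(x)\bigl(X\otimes S_2(x)^{-1}Y\bigr)=S_1(x)X\otimes Y$ and its mirror image show that $\mathcal I$ is a two-sided ideal of $\mathcal A_1=\End(U_1)$. It contains $\pi$, so it is everything.

2) The trace of $S(x_1)\cdots S(x_j)$ is the product of the corresponding traces for $S_1$ and $S_2$. The second factor has the constant term $\dim U_2\neq0$, so the first factor is determined. This gives the traces on $V_1$ of all products $(1-c)a^{i_1}\cdots(1-c)a^{i_j}$ with $j\geq1$ and $i_1,\ldots,i_j\geq0$. Together with the traces of the powers of $a_1$, they give the character of $D$ on $V_1$. An absolutely irreducible module is determined by its character.
\end{proof}

The next lemma will tell us which orthogonal or symplectic group we obtain. We write $V^a$ for the fixed space of $a$.

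\begin{lem}\label{forms}
Suppose that $V_1$, $V_2$ and $V=V_1*V_2$ are absolutely irreducible under $D$, with $U_1\neq0$ and $\dim U_2$ odd. Suppose that $a_1$ is semisimple, has the eigenvalue $1$, and has no eigenvalue in common with $a_2$. Let $V_2$ have an invariant non-degenerate alternating form, and let $V_1$ and $V$ have invariant non-degenerate forms that are both symmetric or both alternating.\\
1) If the forms on $V_1,V$ are symmetric, $\operatorname{char}\FF\neq2$ and $\dim V_1^a$ is even, then $V^a$ and $V_1^a$ have the same determinant modulo squares.\\
2) If the forms are alternating, $\FF$ is finite of characteristic $2$, and the form on $V$ is the polar form of a $D$-invariant quadratic form, then so is the form on $V_1$.
\end{lem}

\begin{proof}
Consider any of the three modules, with $\langle y,y'\rangle=\epsilon\langle y',y\rangle$. Wall's form \cite{Wall} on $U$ is defined by $\omega(v,(1-c)y)=\langle v,y\rangle$. It is non-degenerate and satisfies $\omega(v,v')+\epsilon\omega(v',v)=\langle v,v'\rangle$. Put
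\begin{equation*}
B(x;v,v'):=\omega(v,S(x)v')=\omega(v,v')-\langle v,(1-xa)^{-1}v'\rangle.
\end{equation*}
From $(1-xa)^{-1}+(1-x^{-1}a^{-1})^{-1}=1$ we obtain
\begin{equation}\label{functional}
\omega(v,S(x)v')=-\epsilon\,\omega(v',S(1/x)v).
\end{equation}
This equation determines $\omega$ up to a scalar. Indeed, for any bilinear solution, $S(x)$ maps the left radical into the right radical. Taking $x=\infty$ shows that the two radicals agree, so they are invariant under $\mathcal A=\End(U)$. Thus, even over $\overline{\FF}$, every non-zero solution is non-degenerate, and the solutions form a line.

By Lemma \ref{product}, $\omega_1\otimes\omega_2$ solves (\ref{functional}) for $V$. After scaling the form on $V$ we therefore have
\begin{equation*}
B(x)=B_1(x)\otimes B_2(x).
\end{equation*}
The form $B_2(1)$ is defined and non-degenerate, and it is symmetric by (\ref{functional}).

Lemma \ref{matrices} shows that $V=V^a\perp(1-a)V$. Let $P$ and $P_1$ be the projections onto $V^a$ and $V_1^a$. Comparing the residues at $x=1$, we get
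\begin{equation}\label{residue}
\langle P(v_1\otimes v_2),P(v_1'\otimes v_2')\rangle=\langle P_1v_1,P_1v_1'\rangle\,B_2(1;v_2,v_2').
\end{equation}
By Lemma \ref{test} i) we have $PU=V^a$ and $P_1U_1=V_1^a$. So $V^a$ is isometric to $V_1^a\otimes U_2$, and 1) follows.

For 2), let $Q$ be a quadratic form with polar form $\langle\ ,\ \rangle$. It is invariant under an isometry $h$ if and only if $Q((1-h)y)=\langle(1-h)y,y\rangle$ for all $y$. For $h=c$ this says that $Q(v)=\omega(v,v)$ on $U$. Hence, if $Q$ is invariant under $a$, then
\begin{equation}\label{defect}
B(1;v,v)=\omega(v,v)+Q(v)\qquad\text{for }v\in U\cap(1-a)V.
\end{equation}
By assumption, $B(1;v,v)$ therefore vanishes for all such $v$ in the module $V$. A non-degenerate form in odd dimension is not alternating, so there is a $v_2$ with $B_2(1;v_2,v_2)\neq0$. If $v_1\in U_1\cap(1-a)V_1$, then $P(v_1\otimes v_2)=0$ by (\ref{residue}). It follows that $B_1(1;v_1,v_1)=0$.

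Since $a_1$ has odd order, averaging gives an $a$-invariant quadratic form $Q_1$ on $V_1$ with the given polar form. The function $\omega_1(v,v)+Q_1(v)$ on $U_1$ is additive, so it is the square of a linear form $\lambda$. By (\ref{defect}), $\lambda$ vanishes on $U_1\cap(1-a)V_1$. Extend $\lambda$ to $V_1$ so that it vanishes on $(1-a)V_1$. Then $Q_1+\lambda^2$ is invariant under $a$ and $c$.
\end{proof}

\section{Character Estimates}

We return to the notation of Theorem \ref{key}. In this section we count the pairs, in a smaller classical group, from which the modules $V_1$ will be built. Put
\begin{equation*}
r:=\begin{cases}12,&\text{if }p\in\{3,5\}\\4,&\text{otherwise,}\end{cases}\qquad\qquad
N:=\begin{cases}11,&\text{if }p=7\\7,&\text{otherwise.}\end{cases}
\end{equation*}
Then $r-1$, $r+1$ and $N$ are distinct odd primes different from $p$, and
\begin{equation*}
\mu:=N(r-1)+5r\in\{41,53,137\}.
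\end{equation*}
Let $f=1$ if $\Omega$ is unitary with $n$ even or orthogonal with $n$ odd, and let $f=0$ otherwise. As $\mu$ is prime to $2r$, there are integers $d$ and $1\leq f_0\leq2\mu$ with
\begin{equation}\label{dimension}
n=\mu d-r(f_0+4f),\qquad f_0\equiv d\equiv n\pmod2.
\end{equation}
Let $L$ be a $d$-dimensional space over $\FF$ with a form of the kind preserved by $\Omega$, and let $\Omega_L$ be the corresponding quasisimple group. In the even orthogonal case we allow both types of $L$ for now. In the linear case, isometries are arbitrary automorphisms and orthogonal sums are direct sums.

We call a non-degenerate space of dimension $m$ \emph{cyclic} if it is linear, symplectic, unitary with $m$ odd, or orthogonal of minus type. Its isometry group then contains an irreducible cyclic torus $T\leq\FF_{|\FF|^m}^*$, of order $q^m-1$ in the linear case, $q^m+1$ in the unitary case, and $q^{m/2}+1$ otherwise.

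Let $e=7$ in the unitary case and $e=8$ in the symplectic and orthogonal cases. In the linear case we use both values of $e$. Write $|\FF|=p^h$. By Zsigmondy's theorem there is a prime $\ell_e$ modulo which $p$ has order $he$. We call these one or two primes \emph{special}. A cyclic space of dimension $e$ has an irreducible isometry of order $\ell_e$. Since $\ell_e\equiv1\pmod e$ and $e+1$ is not prime, we have
\begin{equation}\label{ell}
\ell_e\geq2e+1.
\end{equation}

We fix two isometries $s_0,s_1$ of spaces of bounded dimension. Let $s_0$ be the orthogonal sum of the one or two isometries just described and of the identity in dimension $f_0$. Let $s_1$ be the identity in dimension $f$, unless $L$ is orthogonal of plus type. In that case let $s_1$ be an irreducible isometry of a cyclic space of dimension $4$, of odd prime order dividing $q^2+1$. By the choice of $f$ and $f_0$, for each $j$ we can write $L=L'\perp L''$, where $s_j$ acts on $L'$ and $L''$ is cyclic.

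\begin{defn}
Let $Y_j$ be the set of $\Omega_L$-conjugates of the elements $s_j\oplus t$, where $t\in T\cap\Omega_{L''}$ is irreducible and has order prime to the special primes. A pair $(A_1,A_2)\in Y_1\times Y_1$ is \emph{admissible} if it generates $\Omega_L$ and $A_0:=(A_1A_2)^{-1}$ lies in $Y_0$.
\end{defn}

The elements $A_0,A_1,A_2$ are then semisimple, and the fixed spaces of $A_0^2,A_1,A_2$ have the dimensions $f_0,f,f$.

\begin{lem}\label{dense}
For large $d$ we have $|Y_j|\geq|\Omega_L|(dq)^{-O(1)}$.
\end{lem}

\begin{proof}
Let $m=\dim L''$. The $\ell_e$-part of $|T|$ is at most $(|\FF|^e-1)m$. So the elements of $T\cap\Omega_{L''}$ of order prime to the special primes form a subgroup $T'$ of index $(dq)^{O(1)}$ in $T$. The reducible elements of $T$ lie in proper subfields of $\FF_{|\FF|^m}$, and there are at most $2d|T|^{1/2}$ of them. Hence at least half of $T'$ is irreducible. The centralizer of $s_j\oplus t$ has order at most $q^{O(1)}|T|$, and a conjugacy class contains at most $m$ of these elements.
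\end{proof}

\begin{prop}\label{count}
For large $d$ the admissible pairs lie in at least $|\Omega_L|(dq)^{-O(1)}$ classes under conjugation by $GL(L)$.
\end{prop}

\begin{proof}
We use the quasirandomness argument of Gowers \cite{Gow}. Put $\chi(Y)=\sum_{y\in Y}\chi(y)$. By the formula of Frobenius, the number of triples in $Y_0\times Y_1\times Y_1$ with product $1$ is
\begin{equation*}
\frac1{|\Omega_L|}\sum_{\chi\in\operatorname{Irr}(\Omega_L)}\frac{\chi(Y_0)\chi(Y_1)^2}{\chi(1)}.
\end{equation*}
The trivial character contributes at least $|\Omega_L|^2(dq)^{-O(1)}$ by Lemma \ref{dense}. Every other character has degree at least $q^{d/3}$ by \cite{LaS}, and $\sum_\chi|\chi(Y_j)|^2=|\Omega_L||Y_j|$. So the remaining terms contribute at most $|\Omega_L|^2q^{-d/3}$ in absolute value.

Liebeck and Shalev \cite[Theorem 1.6]{LiS} proved that the proportion of non-generating pairs in a finite simple group is $O(1/m_0)$, where $m_0$ is the least index of a proper subgroup. Here $m_0\geq q^{d/3}$. Hence there are $|\Omega_L|^2(dq)^{-O(1)}$ admissible pairs. Each $GL(L)$-class contains at most $|\Aut(\Omega_L)|\leq|\Omega_L|q^{O(1)}$ of them.
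\end{proof}

\section{The Two Factors}

The first factor depends on an admissible pair $(A_1,A_2)$. Consider the $N$-fold cover $E'=\RR^2/(N\ZZ\times\ZZ)$ of $E$. The preimages of $0$ are the points $P_i=(i,0)$, with $i$ taken modulo $N$. The quotient $E'/\pm1$ is a sphere. Let $Q_0,Q_1,Q_2$ be the images of $P_0,P_{\pm1},P_{\pm2}$. They lie on an arc, the image of the horizontal circle through $P_0$.

The fundamental group of the sphere without $Q_0,Q_1,Q_2$ is free on two loops about $Q_1$ and $Q_2$, which reach these points through the complement of the arc. Take the local system with fibre $L$ in which these loops act as $A_1$ and $A_2$. Its monodromy about $Q_0$ is conjugate to $A_0$. Pull it back to $E'\setminus\{P_0,\ldots,P_{N-1}\}$, and let $V_1$ be the direct image on $E^*$. Thus
\begin{equation*}
V_1=L_0\perp\ldots\perp L_{N-1}
\end{equation*}
is an orthogonal sum of copies of $L$. They are permuted cyclically by $a$ and preserved by $b$, and the form is invariant.

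\begin{lem}\label{first}
1) On $L_0$, $L_{\pm1}$ and $L_{\pm2}$ the element $c$ is conjugate to $A_0^2$, $A_1$ and $A_2$, respectively. It is trivial on the other summands. In particular, $\dim U_1=5d-f_0-4f$.\\
2) For every $j\in\ZZ$ the element $(ab^j)^N$ acts trivially on $V_1$.\\
3) The $D$-module $V_1$ is absolutely irreducible, and it determines $(A_1,A_2)$ up to conjugation in $GL(L)$. The stabilizer of $L_0$ in $D$ induces $\Omega_L$ on $L_0$.\\
4) The $\Aut(F)$-orbit of $V_1$ contains at most $N^4$ isomorphism classes.
\end{lem}

\begin{proof}
1) The map to the sphere has degree $2$ near $P_0$ and is unramified at the other $P_i$.

2) The closed geodesic of $E'$ through $P_0$ in the direction $(1,j)$ contains all the $P_i$. Its complement is an annulus. The image of this annulus in the sphere is the complement of an arc, so it is a disc, and it avoids $Q_0,Q_1,Q_2$. Hence the monodromy along a parallel geodesic is trivial. Such a geodesic is the preimage of a loop freely homotopic to $ab^j$.

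3) The stabilizer $D_0$ of $L_0$ is normal in $D$. It is the fundamental group of a horizontal strip in $E'$ without the $P_i$. It contains loops about $P_1$ and $P_2$ that act as $A_1$ and $A_2$, so it induces $\Omega_L$. Only on $L_0$ does $c$ have an eigenvalue of special order. So the $L_i$ are pairwise non-isomorphic absolutely irreducible $D_0$-modules, and $L_0$ can be recognized among them. Both claims follow.

4) A matrix in $SL_2(\ZZ)$ that is congruent to $1$ modulo $N$ acts on $E'$, fixes each $P_i$ and commutes with $-1$. It induces an orientation-preserving homeomorphism of the sphere that fixes $Q_0,Q_1,Q_2$. Such a homeomorphism is isotopic to the identity relative to the three points, so it preserves our local system. These matrices form a subgroup of index at most $N^4$ in $GL_2(\ZZ)$.
\end{proof}

The second factor is chosen once and for all.

\begin{lem}\label{second}
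There are $a_2,b_2\in Sp_r(\FF_p)$ such that $a_2$ has the characteristic polynomial $(x^{r+1}-1)/(x-1)$, $b_2$ is unipotent, $c_2$ is a single unipotent Jordan block, and $\langle a_2,c_2\rangle$ is absolutely irreducible. The pair lifts to $Sp_r(\ZZ_p)$ in such a way that $b_2$ remains unipotent and $c_2$ remains unitriangular with units above the diagonal.
\end{lem}

\begin{proof}
Put $m=r/2$, which is even. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<m$, and $\alpha_m=2\varepsilon_m$. Let $\mathcal U$ be the group of upper unitriangular symplectic matrices. Let $w$ be a monomial representative of the Coxeter element $\varepsilon_1\mapsto\varepsilon_2\mapsto\ldots\mapsto\varepsilon_m\mapsto-\varepsilon_1$.

Steinberg's cross-section \cite[Theorems 1.4 and 7.9]{St} lies in $\mathcal Uw$, and the characteristic polynomial maps it isomorphically, over $\FF_p$, onto the space of monic reciprocal polynomials of degree $r$. So we can choose $a_2\in\mathcal Uw$ as required. Put
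\begin{equation*}
b_2:=x_{\alpha_1}(1)\,x_{\alpha_3}(1)\cdots x_{\alpha_{m-1}}(1)\,x_{2\varepsilon_{m-1}}(1).
\end{equation*}
The Coxeter element maps $\alpha_i$ to $\alpha_{i+1}$ for $i\leq m-2$. It maps $\alpha_{m-1}$ to the non-simple positive root $\varepsilon_1+\varepsilon_m$, and $2\varepsilon_{m-1}$ to $\alpha_m$. Hence $a_2b_2a_2^{-1}\in\mathcal U$ has the coordinate $\pm1$ at the simple roots of even index and $0$ at those of odd index. For $b_2$ it is the other way round. So all entries of $c_2$ directly above the diagonal are $\pm1$, and $c_2$ is a single Jordan block.

The only invariant subspaces of $c_2$ are the members of the standard flag. As $w$ permutes the coordinate axes in one cycle, $a_2$ preserves no proper non-zero member. For the last claim, lift the factor of $a_2$ in $\mathcal U$ arbitrarily and keep the formula for $b_2$.
\end{proof}

Let $V_2=\FF^r$ be the resulting $F$-module. We have $\dim U_2=r-1$, and $c_2$ acts on $U_2$ as a single Jordan block.

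\section{Completion of the Proof}

For an admissible pair put $V:=V_1*V_2$. The eigenvalues of $a_1$ are $N$-th roots of unity, and those of $a_2$ have order $r+1$. For each special prime $\ell_e$, the eigenvalues of $c_1$ whose order is divisible by $\ell_e$ are the $e$ conjugates over $\FF$ of an element $\xi$ of order $\ell_e$, and they are simple. So Lemma \ref{matrices} and Proposition \ref{irred} apply. The module $V$ is absolutely irreducible under $D$, and by (\ref{dimension})
\begin{equation*}
\dim V=r(5d-f_0-4f)+Nd(r-1)=n.
\end{equation*}

\begin{prop}\label{inside}
The group $F$ acts on $V$ as a subgroup $H$ of $\Omega$. In the even orthogonal case this holds for one of the two types of $L$, which does not depend on the admissible pair.
\end{prop}

\begin{proof}
i) Suppose first that we are not in the orthogonal case with $p=2$. By Lemma \ref{equiv}, $V$ has an invariant form of the required kind. In the symplectic case with $p=2$ this form is alternating, because the vectors with $\langle y,y\rangle=0$ form a submodule of codimension at most $1$. Let $I$ be the isometry group and $\Omega_V$ its quasisimple subgroup.

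Let $j$ be $0$ or the order of $b_2$, which is a power of $p$. Then $ab^j$ acts on $V_2$ as $a_2$. On $V_1$ it has order $N$ and permutes the summands cyclically. By Lemma \ref{equiv} we can apply Lemma \ref{matrices} to the basis $(ab^j,b)$ of $F$. It shows that $ab^j$ acts on $V$ with determinant $1$ and with the odd order $N(r+1)$. So $ab^j\in\Omega_V$ for both values of $j$. Since $|I:\Omega_V|$ is prime to $p$, we get $a,b\in\Omega_V$.

In the even orthogonal case we must find the type of $V$. The space $V_1^a$ is $L$ with its form multiplied by $N$. By Lemma \ref{forms}, $V^a$ has the same determinant as $L$, modulo squares. On $(1-a)V$ the element $a$ has no eigenvalue $\pm1$. There $\langle y,(a-a^{-1})y'\rangle$ is a non-degenerate alternating form, so its determinant is a square. Therefore
\begin{equation}\label{disc}
\det V\equiv\det L\cdot\det\bigl(a-a^{-1}\big|_{(1-a)V}\bigr)\quad\text{modulo squares.}
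\end{equation}
The last factor depends only on the characteristic polynomial of $a$, which is the same for both types of $L$ and all admissible pairs. So the two types of $L$ give the two types of $V$.

ii) Now let $\Omega$ be orthogonal and $p=2$. Let $R$ be the unramified extension of $\ZZ_2$ with residue field $\FF$, and let $K$ be its field of fractions. The quadratic space $L$ is the reduction of an even unimodular $R$-lattice, and its isometries lift. We lift $A_0$ to an isometry of the same odd order, we lift $A_1$ arbitrarily, and we define the lift of $A_2$ by $A_0A_1A_2=1$. Since $f=0$, the lifts of $A_1-1$ and $A_2-1$ are invertible. We lift $V_2$ as in Lemma \ref{second}.

For both lifted factors, the image of $1-c$ is a direct summand of unchanged rank. So the proof of Lemma \ref{matrices} works over $R$. It shows that the convolution $\tilde V$ over $R$ is a free module with reduction $V$, and that $\tilde V\otimes K$ is the convolution over $K$. The three modules over $K$ are absolutely irreducible under $D$, because their reductions are.

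By Lemma \ref{equiv}, $\tilde V\otimes K$ has an invariant symmetric form. Scale it so that it is integral on $\tilde V$ and non-zero modulo $2$. As $V$ is irreducible, the reduction is non-degenerate and, as in i), alternating. So $\tilde V$ is even and unimodular, and $\frac12\langle y,y\rangle$ reduces to an invariant quadratic form on $V$.

Over $K$, the resultant of $x^N-1$ and the characteristic polynomial of $a_2b_2^j$ is a polynomial in $j$, and it is non-zero at $j=0$. So for all large $j$, Lemma \ref{matrices} applies to the basis $(ab^j,b)$ and gives $\det(ab^j)=1$. Hence $a$ and $b$ have determinant $1$ on $\tilde V$. Their reductions thus have Dickson invariant $0$ and lie in $\Omega_V$.

Finally, (\ref{disc}) holds over $K$, with the same proof. Even unimodular $R$-lattices of a given rank have exactly two determinants modulo squares, and these correspond to the two types of the reduction. So again the two types of $L$ give the two types of $V$.
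\end{proof}

We fix the type of $L$ accordingly. To identify $H$ we use Aschbacher's theorem \cite{Asch} in the form of \cite[Theorem 1.2.1]{KL}: a proper subgroup of $\Omega$ lies in a member of one of the geometric families $\mathcal C_1,\ldots,\mathcal C_8$, or it belongs to the family $\mathcal S$ of irreducible almost simple subgroups. For the latter we need a result of Guralnick and Saxl \cite[Theorem 7.1]{GuS}.

\begin{lem}\label{GuSa}
Let $n>10$ and $H\in\mathcal S$. Then either $V$ is the fully deleted permutation module of an alternating group, or every eigenspace of a non-scalar element of $H$ has codimension at least $\frac12\sqrt n$.
\end{lem}

\begin{prop}\label{full}
If $n$ is sufficiently large, then $H=\Omega$.
\end{prop}

\begin{proof}
We work over $\overline{\FF}$. Let $\ell=\ell_e$ be a special prime, and let $g$ be the $\ell$-part of $c$ in $H$. Recall that $c$ acts as $c_1\otimes c_2$ on $U$ and trivially on $V/U$. So $g$ has order $\ell$, and its eigenvalues other than $1$ are the $e$ conjugates of $\xi$, each with multiplicity $r-1$. In particular:
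\begin{center}
$g-1$ has rank at most $88$, and $g$ has fewer than $\ell-1$ distinct eigenvalues.
\end{center}
The second statement follows from (\ref{ell}). Let $Z$ be the $\xi$-eigenspace of $g$. Its dimension $r-1$ is a prime different from $p$, and $c$ acts on $Z$ as a single Jordan block. We now exclude each family. The family $\mathcal C_1$ is ruled out because $V$ is irreducible.

i) \textit{The families $\mathcal C_2$ and $\mathcal C_3$.} Here $H$ permutes the summands of a decomposition $W_1\oplus\ldots\oplus W_m$ with $m\geq2$, and $D$ does so transitively. The element $g$ preserves every summand, since otherwise it would have $\ell$ distinct eigenvalues. So $Z$ is the sum of the spaces $Z\cap W_i$, and $c$ permutes the non-zero ones transitively. Their number divides $r-1$. It is not $r-1$, because $c^{r-1}$ is not scalar on $Z$. So we may assume that $Z\subset W_1$, and then $cW_1=W_1$.

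Let $\Pi$ be the spectral projection of $g$ onto $Z$. It kills $W_2,\ldots,W_m$, and on $U$ it equals $\pi\otimes1$, with $\pi$ as in the proof of Proposition \ref{irred}. Put $X_i=(1-c_i)a_i|_{U_i}$. Comparing the coefficients of $x$ in Lemma \ref{product} gives
\begin{equation*}
(1-c)a|_U=X_1\otimes c_2+c_1\otimes X_2.
\end{equation*}
We have $\pi X_1\pi=0$, because $a$ moves $L_0$. We have $X_2\neq0$, because $1-c_2$ has a kernel of dimension $1$. Hence $\Pi(1-c)a\Pi\neq0$, and so $\Pi a\Pi\neq0$. This forces $aW_1=W_1$, which contradicts transitivity.

ii) \textit{The family $\mathcal C_4$.} Here $H$ preserves a decomposition $W'\otimes W''$ with $\dim W'\geq\dim W''\geq2$. If $g$ were not scalar on $W''$, the rank of $g-1$ would be at least $\dim W'\geq\sqrt n$. So $g=g'\otimes1$ and $Z=Z'\otimes W''$. As $\dim Z$ is prime, $Z'$ is a line, and the second tensor factor of $c$ is a single Jordan block of size $r-1\geq3$. The fixed space of $c$ then has dimension at most $\dim W'\leq n/3$. But Lemma \ref{matrices} shows that $\dim U=\dim U_1\cdot\dim U_2\leq n/2$, a contradiction.

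iii) \textit{The family $\mathcal C_7$.} Here $H$ permutes the factors of a tensor power of some space $W$. If $g$ preserves every factor, then it is not scalar on one of them, and $g-1$ has rank at least $n/\dim W\geq\sqrt n$. Otherwise $g$ acts on the product of some $\ell$ factors as a multiple of a cyclic shift, so it has $\ell$ distinct eigenvalues. Both are impossible.

iv) \textit{The family $\mathcal C_6$.} Here $H$ normalizes an absolutely irreducible group $J$ of symplectic type, and representatives of $J/Z(J)$ form a basis of $\End(V)$. Let $\psi$ be the Brauer character of $V$. If $g$ acts non-trivially on $J/Z(J)$, it fixes at most half of this group, and $|\psi(g)|^2\leq n^2/2$. Otherwise $g$ is a multiple of a non-central element of $J$, and $\psi(g)=0$. But $|\psi(g)|\geq n-176$.

v) \textit{The family $\mathcal C_5$.} Here a multiple $\theta g$ can be written over a proper subfield $\FF_0$ of $\FF$. Its eigenvalue $\theta$ has multiplicity greater than $n/2$, so $\theta\in\FF_0$. Then all conjugates of $\xi$ over $\FF_0$ are eigenvalues of $g$. By the choice of $\ell$ there are more than $e$ of them.

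vi) \textit{The family $\mathcal C_8$.} In the linear case, $H$ would preserve a bilinear or hermitian form up to scalars. Since the eigenvalue $1$ has multiplicity greater than $n/2$, the element $g$ preserves the form itself. So $-1$ or $-\sqrt q$, respectively, is a power of $q$ modulo $\ell$. The first fails for $\ell=\ell_7$, where $q$ has odd order. The second fails for $\ell=\ell_8$, where $q^4\equiv-1$ and $\sqrt q$ has order $16$.

The only other case is the symplectic one with $p=2$, where $H$ would preserve a quadratic form. By Lemma \ref{forms}, $D$ then preserves a quadratic form on $V_1$ with the given polar form. Its restriction to $L_0$ is invariant under $\Omega_L=Sp(L)$ by Lemma \ref{first}, which is impossible.

vii) \textit{The family $\mathcal S$.} On a fully deleted permutation module, a permutation of order $\ell$ has at least $\ell-1$ distinct eigenvalues. So neither alternative of Lemma \ref{GuSa} can hold for large $n$.
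\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Proposition \ref{full}, every admissible pair gives a module $V=V_1*V_2$ that satisfies a).

The $\Aut(F)$-orbit of $V_2$ contains at most $|Sp_r(p)|^2\leq p^{156}$ isomorphism classes, and that of $V_1$ contains at most $N^4\leq p^{14}$. So b) follows from Lemma \ref{equiv}.

The characteristic polynomial of $a_1$ is always $(x^N-1)^d$, and $\dim U_2=r-1$ is prime to $p$. By Proposition \ref{irred} and Lemma \ref{first}, $V$ therefore determines the admissible pair up to conjugation in $GL(L)$. Proposition \ref{count} now yields at least $|\Omega_L|(dq)^{-O(1)}$ non-isomorphic modules. Since $d\geq n/137$, we have
\begin{equation*}
\log|\Omega_L|\geq\bigl(137^{-2}-O(1/n)\bigr)\log|\Omega|
\end{equation*}
uniformly in $q$. As $137^2=18769<19000$, the theorem follows.
\end{proof}

\end{document}
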